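\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\td}{\tilde\partial}
\newcommand{\Db}{\bar D}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\thb}{\bar\theta}
\newcommand{\hc}{{\rm h.c.}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Exact Symmetry Reduction in the Noncommutative\\[2mm]
Minimal Supersymmetric Standard Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give masses to the two superfluous trace-$U(1)$ vector multiplets of the minimal supersymmetric standard model on noncommutative space-time. The mass term is gauge invariant, supersymmetric off shell and given in closed form in the noncommutativity parameter. For space-space noncommutativity the tree-level spectrum has neither ghosts nor tachyons. Each massive multiplet comes with a massless singlet multiplet, and we show that a massless remnant is unavoidable while supersymmetry is exact. After supersymmetry breaking masses are added, the only massless fields are the gauge bosons and fermions of the standard model.
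\end{abstract}

\section{Introduction}

On noncommutative (NC) space-time the coordinates obey $[\hat x^m,\hat x^n]=i\Theta^{mn}$ with constant $\Theta^{mn}$, and fields are multiplied with the Moyal product
\begin{equation}
(f*g)(x)=e^{\frac i2\Theta^{mn}\partial^x_m\partial^y_n}f(x)g(y)\big|_{y=x}\,.
\end{equation}
Gauge theories of this kind describe D-branes in a constant two-form background \cite{SW}. They are very rigid. The gauge group is a product of factors $U_*(N)$, and matter carries at most one fundamental and one anti-fundamental index \cite{nogo}. The smallest NC version of the standard model (SM) therefore has the group $U_*(3)\times U_*(2)\times U_*(1)$ \cite{CPST}. It accounts for the hypercharges of the quarks and leptons, but it contains three trace-$U(1)$ (tr-$U(1)$) gauge fields, two of which must be made massive.

In Ref.~\cite{CPST} this task was given to scalars charged only under tr-$U(1)$, called Higgsac fields. They are not representations of the gauge group, and they lead to a violation of unitarity \cite{HPR}. They were then dressed with half-infinite Wilson lines \cite{CKT}. On this basis Arai, Saxell and Tureanu \cite{AST} built a NC minimal supersymmetric standard model (NC MSSM), in which supersymmetry (SUSY) cancels the worst effects of ultraviolet/infrared (UV/IR) mixing \cite{MST}.

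The same authors, with Uekusa, later found that this mechanism produces no mass \cite{ASTU}. The Wilson lines can be gauged away, and the mass term was an artifact of a truncated expansion. They attributed the failure to the non-existence of a group $SU_*(N)$. Other proposals do not fill the gap. The decoupling of tr-$U(1)$ fields by running \cite{KL} is too slow \cite{JKR}, and the NC Green--Schwarz mechanism of Ref.~\cite{ALT} gives a mass only at zero momentum in the NC directions. To our knowledge, the NC MSSM has remained without a working symmetry reduction.

Without SUSY, known ingredients suggest a way out. Straight open Wilson lines provide a closed, gauge invariant two-form that completes $\tr F_{mn}$ \cite{Liu,OO}, and a closed two-form can be used in a $B\wedge F$ mass term \cite{CS}. The supersymmetric $B\wedge F$ term \cite{Siegel}, however, needs a chiral completion of $\tr W_\alpha$. The Seiberg--Witten map does not supply one, because it cannot be local, chiral and supersymmetric at once \cite{Mik,MT}.

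In this paper we construct a supersymmetric mass term. We show that the failure of chirality of the open Wilson line is exactly a derivative of one chiral superfield. It can then be cancelled by a singlet whose own chirality constraint is deformed. Our results are as follows.
\begin{itemize}
\item The action (\ref{action}) is exactly gauge invariant and supersymmetric for every $\Theta^{mn}$. The full $U_*(N)$ invariance is retained, so no group $SU_*(N)$ is needed.
\item For $\Theta^{0i}=0$ we find the tree-level spectrum exactly in $\Theta$. The two extra vector multiplets are massive and hypercharge is massless. There are also two massless singlet multiplets.
\item Under general assumptions, no supersymmetric mechanism can make a tr-$U(1)$ multiplet of $U_*(N)$, $N\ge2$, purely massive.
\item The singlets, unlike gauge bosons, admit SUSY breaking masses. So do the extra leptons of Ref.~\cite{AST}. The massless fields are then those of the SM.
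\end{itemize}

A different NC standard model starts from ordinary $SU(3)\times SU(2)\times U(1)$ fields and applies the Seiberg--Witten map \cite{Calmet}. It has no extra gauge bosons, but in that approach SUSY is not realized on the ordinary $SU(N)$ fields \cite{Martin}.

Section 2 constructs the model and derives its spectrum. Section 3 treats the hypercharge polarization tensor and SUSY breaking, and section 4 collects the results and the open problems.

\section{NC MSSM}

The usual Higgs mechanism cannot perform the reduction. An expectation value that preserves colour vanishes for a (bi)fundamental of $U_*(3)$, and is proportional to the unit matrix for an adjoint. In both cases the tr-$U(1)$ field of $U_*(3)$, which couples to baryon number, stays massless. We shall instead couple gauge singlets to gauge invariant composite superfields.

\subsection{Superfield formalism}

Our conventions are those of Ref.~\cite{WB}. The metric is $(-+++)$, we write $u_{\alpha\da}=\sigma^m_{\alpha\da}u_m$, and $\{D_\alpha,\Db_\da\}=-2i\partial_{\alpha\da}$. We define
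\begin{equation}
\td^m=\Theta^{mn}\partial_n\,,\qquad \tilde k^m=\Theta^{mn}k_n\,,
\end{equation}
so that $\td\cdot\partial=0$. The sign $\simeq$ means equality up to a total derivative. Gauge invariant superfields are multiplied with the ordinary product.

Let $V$ be a $U_*(N)$ vector superfield, with $e_*^V\to e_*^{-i\Lambda^\dagger}*e_*^V*e_*^{i\Lambda}$. The covariant derivatives $\nabla_A=D_A+\Gamma_A$ and the field strengths are given by
\begin{gather}
\Gamma_\alpha=e_*^{-V}*D_\alpha e_*^V\,,\qquad \Gamma_\da=0\,,\qquad
\Gamma_{\alpha\da}=\tfrac i2\Db_\da\Gamma_\alpha\,,\nonumber\\
W_\alpha=-\tfrac14\Db^2\Gamma_\alpha\,,\qquad
\bar W_\da=e_*^{-V}*(W_\alpha)^\dagger*e_*^V\,.
\end{gather}
The standard relations for $F_{Am}=[\nabla_A,\nabla_m]$ hold unchanged for the star product:
\begin{gather}
F_{\da m}=\tfrac i2(W\sigma_m)_\da\,,\qquad
F_{\alpha m}=\tfrac i2(\sigma_m\bar W)_\alpha\,,\nonumber\\
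\bar\nabla_\da W_\alpha=0\,,\qquad
\nabla^\alpha W_\alpha=\bar\nabla_\da\bar W^\da\,.\label{alg}
\end{gather}

Consider the transformation $\Gamma_m\to U^{-1}*\Gamma_m*U+U^{-1}*\partial_mU$, where $U$ is any invertible matrix superfield. Since $[x^m,U]_*=i\td^mU$, the covariant coordinate
\begin{equation}
X^m=x^m+i\Theta^{mn}\Gamma_n
\end{equation}
goes into $U^{-1}*X^m*U$. For adjoint superfields $O_1,\dots,O_r$ we define
\begin{equation}
\br{O_1,\dots,O_r}(x)=\int\!\frac{d^4k}{(2\pi)^4}\,e^{-ikx}
\frac{\partial^r}{\partial s_1\cdots\partial s_r}
\int\! d^4x'\,\tr e_*^{\,ik\cdot X+\sum_js_jO_j}(x')\Big|_{s=0}\,.\label{bracket}
\end{equation}
Odd arguments are treated by multiplying them with constant odd parameters. This is the straight open Wilson line of finite extent $\tilde k$ \cite{OWL}, with the insertions averaged along it \cite{Liu}, written in superspace as in Ref.~\cite{PSZ}. We regard it as a power series in the fields, each term being exact in $\Theta$. If it is expanded in $\Theta$ instead, each order is local, and the lowest order is the symmetrized trace of the $O_j(x)$.

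The bracket is graded symmetric. By cyclicity of $\int\tr$, it is invariant under every $U$, chiral or not. A variation of $X$ adds the argument $ik\cdot\delta X$, and $ik_m$ acts as $-\partial_m$. Hence
\begin{equation}
\delta\br{O_1,\dots,O_r}=\sum_j\br{\dots,\delta O_j,\dots}
+i\td^m\br{\delta\Gamma_m,O_1,\dots,O_r}\,.\label{var}
\end{equation}

The bracket commutes with translations and has no explicit dependence on $\theta,\thb$. A spinor derivative $\epsilon D_A$ therefore acts on it as the variation $\delta\Gamma_m=\epsilon D_A\Gamma_m$, $\delta O_j=\epsilon D_AO_j$. We may subtract from this variation the infinitesimal transformation with $U=1+\epsilon\Gamma_A$. This leaves $\delta\Gamma_m=\epsilon F_{Am}$ and $\delta O_j=\epsilon\nabla_AO_j$, and (\ref{var}) gives
\begin{equation}
D_A\br{O_1,\dots,O_r}=\sum_j\pm\br{\dots,\nabla_AO_j,\dots}
+i\td^m\br{F_{Am},O_1,\dots,O_r}\,,\label{rule}
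\end{equation}
with the usual Grassmann signs.

\subsection{Superpotential}

We keep the matter content of Ref.~\cite{AST}, shown in Table 1, and its superpotential
\begin{align}
{\cal W}={}&\lambda_e^{ij}H_1*L_i*\bar E_j+\lambda_u^{ij}Q_i*H_2*\bar U_j
+\lambda_d^{ij}Q_i*H_3*\bar D_j\nonumber\\
&+\lambda_{L''}^{ij}H_1*L''_i*\bar E_j+\mu_{12}H_1*H_2+\mu_{34}H_3*H_4\,.\label{W}
\end{align}
The Higgsac superfields are omitted. The matter kinetic terms are minimal, and each gauge factor has the Lagrangian $\frac1{8g_N^2}\int d^2\theta\,\tr W^\alpha*W_\alpha+\hc$

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline
Chiral superfield & $U_*(3)$ & $U_*(2)$ & $U_*(1)$ & $Y$\\
\hline
$Q_i$ & $3$ & $\bar2$ & $0$ & $1/6$\\
$\bar U_i$ & $\bar3$ & $1$ & $+1$ & $-2/3$\\
$\bar D_i$ & $\bar3$ & $1$ & $0$ & $1/3$\\
$\bar E_i$ & $1$ & $1$ & $-1$ & $1$\\
$L_i,\ L_i'',\ H_3$ & $1$ & $2$ & $0$ & $-1/2$\\
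$L_i',\ H_2$ & $1$ & $2$ & $-1$ & $1/2$\\
$H_1$ & $1$ & $\bar2$ & $+1$ & $-1/2$\\
$H_4$ & $1$ & $\bar2$ & $0$ & $1/2$\\
\hline
\end{tabular}
\caption{Charged matter, with $i=1,2,3$. The last column is derived in section 2.4.}
\end{table}

\subsection{Symmetry reduction}

We first treat a single factor $U_*(N)$ with coupling $g$.

\vskip3mm\noindent{\it Gauge invariant field strengths}\vskip1mm

Define the gauge invariant superfields
\begin{equation}
w_\alpha=\br{W_\alpha}=\tr W_\alpha+i\td^m\tr(\Gamma_mW_\alpha)+\dots\,,\qquad
S=\br{W^\alpha,W_\alpha}\,.
\end{equation}
Since $X^\dagger=e_*^V*X*e_*^{-V}$, the conjugate of $w_\alpha$ is $\bar w_\da=\br{\bar W_\da}$. From (\ref{rule}) and (\ref{alg}) we obtain
\begin{align*}
\Db_\da w_\alpha&=-\tfrac12\td_{\beta\da}\br{W^\beta,W_\alpha}\,,\\
\Db_\da S&=-\tfrac12\td_{\beta\da}\br{W^\beta,W^\alpha,W_\alpha}\,,\\
D^\alpha w_\alpha&=\br{\nabla^\alpha W_\alpha}-\tfrac12\td_{\alpha\da}\br{W^\alpha,\bar W^\da}\,,\\
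\Db_\da\bar w^\da&=\br{\bar\nabla_\da\bar W^\da}-\tfrac12\td_{\alpha\da}\br{W^\alpha,\bar W^\da}\,.
\end{align*}
A bracket of several $W$'s is totally antisymmetric in their indices, which take two values. Thus $\br{W^\beta,W_\alpha}=\frac12\delta^\beta_\alpha S$, and the triple bracket vanishes. We arrive at three identities that hold off shell and exactly in $\Theta$:
\begin{equation}
\boxed{\;\Db_\da w_\alpha=-\tfrac14\td_{\alpha\da}S\,,\qquad
\Db_\da S=0\,,\qquad D^\alpha w_\alpha=\Db_\da\bar w^\da\,.\;}\label{id}
\end{equation}

\vskip3mm\noindent{\it A restriction on any supersymmetric mechanism}\vskip1mm

The first identity limits what can be achieved. Let $N\ge2$ and $\Theta\ne0$, and consider a theory of $V$ and arbitrary other fields with the following properties.
\begin{itemize}
\item[(a)] The action is invariant under translations, gauge transformations and SUSY, all acting on $V$ in the standard way.
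\item[(b)] The vacuum has $V=0$ and preserves SUSY and constant $SU(N)$ transformations. At the linear level the traceless part of $V$ is a massless vector multiplet that mixes with no other field.
\item[(c)] The vertices are entire functions of the momenta, as they are for star products and for the Wilson lines (\ref{bracket}).
\end{itemize}

We use a SUSY Ward identity of the kind familiar from helicity amplitudes \cite{GP}. Take complex null momenta $k_{i\,\alpha\da}=u_{i\alpha}\bar u_{i\da}$, $i=1,2$. Put $k=k_1+k_2$, $\br{12}=u_1u_2$ and $[12]=\bar u_1\bar u_2$, so that $k^2\propto\br{12}[12]$. Let $\phi_i$ be the linearized solution whose only nonzero field is the gaugino $\lambda_\alpha=u_{i\alpha}e^{ik_ix}\tau$, where $\tr\tau=0$ and $\tr\tau^2\ne0$.

A SUSY transformation with parameter $\bar\xi$ turns $\phi_i$ into the gauge field $A_{\alpha\da}\propto u_{i\alpha}\bar\xi_\da e^{ik_ix}\tau$. Choose $\bar\xi\propto\bar u_2$. Then $\delta\phi_2$ is pure gauge. Up to a gauge transformation, $\delta\phi_1\propto[12]\,\phi_1'$, where $\phi_1'$ is the gauge wave with polarization $u_1\bar r/(\bar u_1\bar r)$ and $\bar r$ is a fixed generic spinor.

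For generic $k$ the field equations determine the terms bilinear in two waves uniquely up to gauge transformations. Let ${\cal G}_\alpha$ be the term bilinear in $\phi_1'$ and $\phi_2$ in the lowest component of $w_\alpha$. We evaluate the first identity in (\ref{id}) on the solution generated by $\phi_1+\phi_2$. Its left side is the SUSY variation of $w_\alpha$, to which $\delta\phi_2$ does not contribute. Its right side follows from (\ref{bracket}) with $X=x$. The result is
\begin{equation}
[12]\,{\cal G}_\alpha={\rm const}\times\tilde k_{\alpha\da}\bar u_2^\da\,\br{12}\,
\frac{\sin(k_1\cdot\tilde k_2/2)}{k_1\cdot\tilde k_2/2}\,,\label{ward}
\end{equation}
with a nonzero constant.

Now let $\bar u_1\to\bar u_2$ with $\br{12}\ne0$. Then $k$ tends to an arbitrary null vector. For real $\Theta\neq0$ a generic null vector has $\tilde k^2\ne0$, so $\tilde k_{\alpha\da}$ is invertible. The right side of (\ref{ward}) thus has a nonzero limit, and ${\cal G}_\alpha$ has a pole at $k^2=0$. There are two contributions to ${\cal G}_\alpha$. The quadratic part of $w_\alpha$ gives a regular one. The linear part $\tr\lambda_\alpha$ gives a singlet propagator times a cubic vertex, which is regular by (c). The pole must be in the propagator.

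We conclude that {\it in every theory with the properties (a)--(c), the tr-$U(1)$ gaugino overlaps at tree level with a massless $SU(N)$ singlet.} The best one can hope for is that this state belongs to a weakly coupled scalar multiplet. We now construct such a theory.

\vskip3mm\noindent{\it Symmetry reduction mechanism}\vskip1mm

Introduce gauge singlet superfields $\chi_\alpha$ and $T$ subject to
\begin{equation}
\Db_\da\chi_\alpha=0\,,\qquad \Db_\da T=2\td_{\alpha\da}\chi^\alpha\,.\label{con}
\end{equation}
The field $\chi_\alpha$ is the usual prepotential of a tensor multiplet \cite{Siegel}, with field strength $G=D^\alpha\chi_\alpha+\Db_\da\bar\chi^\da$. The second constraint says that $T-2\td_m\chi\sigma^m\thb$ is annihilated by $\Db_\da$. It places no restriction on $\chi$, and leaves in $T$ the components of one chiral multiplet. We add to the action
\begin{gather}
I=\int d^4x\left\{\int d^4\theta\left[\frac{f^2}4(T+\bar T)^2-\frac{G^2}{4\mu^2}\right]
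+\left(\int d^2\theta\,{\cal F}+\hc\right)\right\},\nonumber\\
{\cal F}=\chi^\alpha w_\alpha+\tfrac18TS\,,\label{action}
\end{gather}
where $f$ and $\mu$ are positive mass parameters. Every term is $U_*(N)$ invariant. By (\ref{id}) and (\ref{con}),
\begin{equation}
\Db_\da{\cal F}=\tfrac14\chi^\alpha\td_{\alpha\da}S+\tfrac14(\td_{\alpha\da}\chi^\alpha)S\simeq0\,.
\end{equation}
Hence $\int d^4x\,{\cal F}$ is independent of $\thb$, and $I$ is supersymmetric.

The tensor multiplet also needs its own gauge symmetry. For a real superfield $K$, set
\begin{equation}
\delta\chi_\alpha=-\tfrac i4\Db^2D_\alpha K\,,\qquad
\delta T=-i\td_{\alpha\da}\Db^\da D^\alpha K\,.\label{tensor}
\end{equation}
This preserves (\ref{con}), because $\Db_\da\Db^{\dot\beta}=\frac12\delta_\da^{\dot\beta}\Db^2$. We have $\delta G=0$, because $D^\alpha\Db^2D_\alpha=\Db_\da D^2\Db^\da$. Moreover,
\begin{equation}
\delta(T+\bar T)=-i\td_{\alpha\da}\{\Db^\da,D^\alpha\}K=4\,\td\cdot\partial K=0\,.
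\end{equation}
For the remaining term, (\ref{id}) implies $\Db^2w_\alpha=0$, and the Leibniz rule gives
\begin{equation}
-\tfrac i4\Db^2(D^\alpha K\,w_\alpha)
=\delta\chi^\alpha w_\alpha+\tfrac i8(\Db^\da D^\alpha K)\td_{\alpha\da}S\simeq\delta{\cal F}\,.
\end{equation}
Therefore $\int d^2\theta\,\delta{\cal F}\simeq-i\int d^4\theta\,KD^\alpha w_\alpha$. By the last identity in (\ref{id}) this is imaginary, and it cancels against its conjugate.

Thus {\it for every $\Theta^{mn}$, the action (\ref{action}) is invariant under off-shell SUSY, under $U_*(N)$ and under the tensor gauge transformations (\ref{tensor}).}

After the rescaling $\chi\to\mu\chi$, both (\ref{con}) and (\ref{action}) are polynomial in $\mu$. The tensor multiplet, which will supply the longitudinal polarization, decouples as $\mu\to0$. So there are no couplings that become singular when the vector mass goes to zero.

\vskip3mm\noindent{\it Spectrum}\vskip1mm

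From now on $\Theta^{0i}=0$, which is the standard condition for perturbative unitarity \cite{GM}. The Wilson lines then lie at fixed time. We choose axes such that only $\Theta^{12}=-\Theta^{21}=\vartheta$ is nonzero, and we expand around the vacuum in which all fields vanish. The new terms do not affect the quadratic action of the traceless gauge fields.

Let $v=\tr V$ and $e^2=2Ng^2$. The part of $w_\alpha$ linear in $V$ is exactly $-\frac14\Db^2D_\alpha v$, and $S$ has no linear part. With no expansion in $\Theta$, the quadratic Lagrangian is
\begin{equation}
\left(\frac1{4e^2}\int d^2\theta\,w^\alpha w_\alpha+\hc\right)
+\int d^4\theta\left[\frac{f^2}4(T+\bar T)^2-\frac{G^2}{4\mu^2}-Gv\right].\label{quad}
\end{equation}
We take $v$ in the Wess--Zumino gauge. Using $K$, and writing all fields as functions of $x+i\theta\sigma\thb$, we can put
\begin{align}
\chi_\alpha&=\tfrac14(\sigma^{mn}\theta)_\alpha B_{mn}-\tfrac14\theta_\alpha C+\tfrac i2\theta\theta\,\psi_\alpha\,,\nonumber\\
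T&=\tfrac12(t+ia)+i\theta\zeta+\theta\theta F_T+2\td_m\chi\sigma^m\thb\,,\label{comp}
\end{align}
with real $B_{mn},C,t,a$. Let $h_{mnl}=\partial_mB_{nl}+{\rm cyclic}$ and $h^m=\frac12\epsilon^{mnlr}\partial_nB_{lr}$, and define
\begin{equation}
\hat a=a+\tfrac12\Theta^{mn}B_{mn}\,,\qquad
q_m=\partial_ma+\td^nB_{nm}=\partial_m\hat a-\tfrac12\Theta^{nl}h_{mnl}\,.\label{q}
\end{equation}

For a real superfield $Z=c+i\theta\rho-\theta\sigma^m\thb\,z_m+\dots$, denote by $\lambda_Z$ and $D_Z$ the gaugino and auxiliary components as defined in Ref.~\cite{WB}. Expanding (\ref{comp}) gives
\begin{equation}
\begin{array}{c|ccccc}
Z&c&\rho&z_m&\lambda_Z&D_Z\\ \hline
v&0&0&A_m&\lambda&D\\
G&C&\psi&h_m&-i\sigma^m\partial_m\bar\psi&-\Box C\\
T+\bar T&t&\zeta&q_m+\td_mC&\sigma^m\td_m\bar\psi&-\td\cdot h
\end{array}
\end{equation}
In particular $t$, $\zeta$ and $\hat a$ are invariant under the residual symmetry $\delta B=d\xi$. The auxiliary field $F_T$ vanishes at this order. We insert the table into
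\[
\int d^4\theta\,Z^2\simeq-\tfrac12z^2+\tfrac12c\,\Box c+cD_Z-i\rho\sigma^m\partial_m\bar\rho-(\rho\lambda_Z+\hc)
\]
and into the corresponding bilinear form for $Gv$. We then use $\td\cdot q=0$, eliminate $D=e^2C/2$, and rescale $(\lambda,\psi,\zeta)\to(e\lambda,2\mu\psi,2\zeta/f)$. With $M=e\mu$, the result is
\begin{align}
{\cal L}_B={}&-\frac{F_{mn}F^{mn}}{4e^2}+\frac{h^mh_m}{8\mu^2}
+\frac12h^m\Big(A_m+\frac{f^2}2\td_mt\Big)-\frac{f^2}8\big[q^2+(\partial t)^2\big]\nonumber\\
&-\frac1{8\mu^2}\big[(\partial C)^2+f^2\mu^2(\td C)^2+M^2C^2\big]\,,\label{LB}\\
{\cal L}_F={}&-i\sum_{\varphi=\lambda,\psi,\zeta}\varphi\sigma^m\partial_m\bar\varphi
+\big(M\psi\lambda-f\mu\,\zeta\sigma^m\td_m\bar\psi+\hc\big)\,.\label{LF}
\end{align}
It is convenient to include at once the SUSY breaking masses
\begin{equation}
{\cal L}_0=-\frac{f^2m_0^2}8(t^2+\hat a^2)-\frac{m_0}2(\lambda\lambda+\zeta\zeta+\hc)\,,\label{L0}
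\end{equation}
and to recover the supersymmetric spectrum as $m_0\to0$.

There are no ghosts. Since $\td$ contains no time derivative, the fermions have canonical anticommutators and a hermitian Hamiltonian. In the bosonic Lagrangian, $A_0$ and $B_{0i}$ are Lagrange multipliers. The terms $h^iA_i$ and $h^i\td_it$ are linear in the velocities and do not contribute to the energy. All other terms contribute squares with positive coefficients, and the kinetic form is positive definite. The nine coordinates $A_i,B_{ij},C,t,\hat a$ are subject to $1+2$ independent first class constraints. There are thus six bosonic and six fermionic modes for each spatial momentum.

To find them, write $k_\perp^2=k_1^2+k_2^2$ and
\begin{equation}
s=-k^2=\omega^2-\vec k^{\,2}\,,\qquad \varepsilon=f\mu\vartheta\,,\qquad
\kappa^2=f^2\mu^2\tilde k^2=\varepsilon^2k_\perp^2\,.
\end{equation}
For $s>0$ and $k_\perp\ne0$, expand $A_m$ and $h_m$ in three orthonormal vectors transverse to $k$. Take the first along $\tilde k$ and the second along $(k^3,0,0,k^0)$.

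By (\ref{q}), the part of $-f^2q^2/8$ quadratic in $h$ is $f^2\vartheta^2/8$ times the square of the projection of $h$ on the $(0,3)$ plane. This form is diagonal in our basis, with entries $0$, $1$ and $k_\perp^2/k^2$. The field $t$ couples only to $h_1$, with a coefficient of modulus $f^2|\vartheta k_\perp|/4$. The field $\hat a$ couples only to $h_2$, with modulus $f^2|\vartheta|(k_\perp^2-k^2)^{1/2}/4$. Eliminating $t$ and $\hat a$ leaves, for each polarization $j$,
\begin{gather}
-\frac{k^2}{2e^2}|A_j|^2+\frac12{\rm Re}\,(h_j^*A_j)+\frac{Z_j}{8\mu^2}|h_j|^2\,,\label{pol}\\
Z_1=1+\frac{\kappa^2}{k^2+m_0^2}\,,\qquad
Z_2=1+\frac{\kappa^2+\varepsilon^2m_0^2}{k^2+m_0^2}\,,\qquad
Z_3=1+\frac{\kappa^2}{k^2}\,.\nonumber
\end{gather}
The mass shell is $k^2Z_j+M^2=0$. Including $C$, we find
\begin{align}
s&=M^2+\kappa^2 &&(C\ \text{and}\ j=3)\,,\nonumber\\
(s-M^2)(s-m_0^2)&=\kappa^2s &&(j=1)\,,\label{bos}\\
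(s-M^2)(s-m_0^2)&=(\kappa^2+\varepsilon^2m_0^2)s &&(j=2)\,.\nonumber
\end{align}
For $m_0>0$ each quadratic equation has two positive roots. This accounts for all six bosonic modes. The cases $k_\perp=0$ and $m_0=0$ follow by continuity of the frequencies.

For the fermions, introduce the real-linear operators $P\varphi=-i\sigma^m\partial_m\bar\varphi$ and $\tilde P\varphi=f\mu\,\sigma^m\td_m\bar\varphi$. They satisfy $P^2=s$ and $\tilde P^2=-\kappa^2$, and they commute because $\td\cdot\partial=0$. The field equations are
\[
P\lambda=m_0\lambda-M\psi\,,\qquad P\psi=-M\lambda-\tilde P\zeta\,,\qquad P\zeta=m_0\zeta+\tilde P\psi\,.
\]
Their determinant is $(P-m_0)[P(P-m_0)-M^2-\kappa^2]$. Hence there are two states at each of the values
\begin{equation}
\sqrt s=m_0\,,\qquad \sqrt s=\sqrt{M^2+\kappa^2+m_0^2/4}\,\pm\,m_0/2\,.\label{fer}
\end{equation}

At $m_0=0$, four bosons and four fermions form {\it a massive vector multiplet with the exact dispersion relation}
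\begin{equation}
\omega^2=\vec k^{\,2}+f^2\mu^2\tilde k^2+M^2\,,\qquad M^2=2Ng^2\mu^2\,.\label{disp}
\end{equation}
The remaining two bosons and two fermions are massless. At $\tilde k=0$ they are just $t$, $a$ and $\zeta$. Their mixing with the gauge field follows from (\ref{pol}), where now $Z_j=1+\kappa^2/k^2$ for all $j$. The transverse propagator of $A_m$ is
\begin{equation}
e^2\left[\frac{1-R}{k^2+\kappa^2+M^2}+\frac R{k^2}\right],\qquad
R=\frac{f^2\tilde k^2}{e^2+f^2\tilde k^2}\,.\label{prop}
\end{equation}
The second term is the massless remnant required by (\ref{ward}). For example, $f=|\vartheta|^{-1/2}=10^{18}$ GeV gives $R\le10^{-30}/e^2$ at momenta up to $1$ TeV.

\subsection{Charge quantization}

We return to $U_*(3)\times U_*(2)\times U_*(1)$, with $v_N=\tr V_N$ and $e_N^2=2Ng_N^2$. The identities (\ref{id}) are linear in $(w_\alpha,S)$. They therefore hold for $\big(\sum_Nc_Nw_{N\alpha},\sum_Nc_NS_N\big)$ with any real $c_N$, and (\ref{action}) can be used for any such combination. We add two copies of (\ref{action}), each with its own $\chi$ and $T$, and with the coefficients $c_N$ of
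\begin{equation}
v_{(1)}=v_2-v_1\,,\qquad v_{(2)}=v_3-\frac{e_1^2v_2+e_2^2v_1}{e_1^2+e_2^2}\,.
\end{equation}
Let $v_Y$ be the mean of the $v_N$ with weights $e_N^{-2}$. The kinetic form is diagonal in the new variables:
\begin{gather}
\sum_N\frac{v_N^2}{e_N^2}=\frac{v_{(1)}^2}{e_{(1)}^2}+\frac{v_{(2)}^2}{e_{(2)}^2}+v_Y^2\sum_N\frac1{e_N^2}\,,\label{jacobi}\\
e_{(1)}^2=e_1^2+e_2^2\,,\qquad e_{(2)}^2=e_3^2+\frac{e_1^2e_2^2}{e_1^2+e_2^2}\,.\nonumber
\end{gather}
The quadratic action thus splits into two copies of (\ref{quad}), with masses $e_{(1)}\mu$ and $e_{(2)}\mu$, and an ordinary massless vector multiplet $v_Y$.

Along the massless direction $v_1=v_2=v_3=v_Y$, that is, $V_N=(v_Y/N)\mathbf 1$. Up to normalization, $v_Y$ couples to
\begin{equation}
Y=-\tfrac13n_3-\tfrac12n_2-n_1\,,
\end{equation}
where $n_N=+1,-1,0$ for a fundamental, anti-fundamental or singlet of $U_*(N)$. This gives the last column of Table 1. These are the SM hypercharges, as intended in Refs.~\cite{CPST,AST}.

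\subsection{Anomaly cancellation}

The new fermions are gauge singlets, so the anomaly conditions are those of Ref.~\cite{AST}. Each factor must have as many fundamentals as anti-fundamentals \cite{GBM}. The Higgs fields come in conjugate pairs. For one family the net numbers are $2-1-1$ for $U_*(3)$, $1+1+1-3$ for $U_*(2)$ and $3-1-2$ for $U_*(1)$, and all vanish. The mixed anomalies are nonplanar and vanish for $\tilde k\ne0$ \cite{IK,ALT}. The contribution at exactly $\tilde k=0$ discussed in Ref.~\cite{ALT} has the same status here as in the original model. The tensor gauge symmetry rests on (\ref{id}) alone, and uses no field equation.

\section{Quantum corrections and SUSY breaking}

The mass term had to be supersymmetric because of UV/IR mixing. In general the polarization tensor of a tr-$U(1)$ field has the form
\begin{equation}
\Pi_{mn}=\Pi_1(k^2\eta_{mn}-k_mk_n)+\Pi_2\frac{\tilde k_m\tilde k_n}{\tilde k^2}\,,
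\end{equation}
and without SUSY $\Pi_2$ is infrared singular \cite{MST}. Its known cancellation in supersymmetric theories extends to our new vertices, provided that loops are computed in a way that respects the symmetries.

To see this, let $J$ be the derivative of the quadratic effective action of $v_Y$ with respect to $v_Y$. It is a gauge invariant superfield linear in $v_Y$. Its lowest component is therefore $\Pi(k)D+u^m(k)A_m$ with $u\cdot k=0$, where $D$ and $A_m$ now belong to $v_Y$. SUSY fixes the other components:
\[
J=\tfrac18\Pi\,D^\alpha\Db^2D_\alpha v_Y+\tfrac14u_{\alpha\da}[D^\alpha,\Db^\da]v_Y\,.
\]
The polarization tensor is read off from the vector component of $J$. The first term gives the structure $k^2\eta_{mn}-k_mk_n$. The second gives $\epsilon_{mnlr}u^lk^r$, which is antisymmetric. Neither contains $\tilde k_m\tilde k_n$, so $\Pi_2=0$.

We now break SUSY by mass terms. We give positive squared masses to the matter scalars, the common mass $m_0$ to all gauginos, and the masses in (\ref{L0}) to both sets of fields $t,\hat a,\zeta$. All these terms are gauge invariant. The gaugino mass matrix is proportional to the kinetic form, so it respects the splitting (\ref{jacobi}). By (\ref{bos}) and (\ref{fer}), every mode of the two new sectors then has $s>0$. The higgsinos are massive by (\ref{W}).

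There remain the fermions $\ell'_i,\ell''_i$ in $L'_i,L''_i$, whose masses in Ref.~\cite{AST} came from the Higgsac. We construct their mass term as a power series in $\Theta$. Use the components (\ref{comp}) for the first copy of (\ref{action}), with $\hat a$ as an independent field. In the full action $B_{mn}$ appears only through $h^m$ and through a linear term $\frac18\epsilon^{mnlr}B_{mn}\Omega_{lr}$ coming from ${\cal F}$. The two-form $\Omega$ is a gauge invariant functional of the vector multiplets. It is identically closed, by invariance under $\delta B=d\xi$, and it equals $\tr F_2-F_1$ at $\Theta=0$.

Next apply the Seiberg--Witten map to the component fields \cite{SW,Calmet}. For unitary groups with the representations of Table 1 this is an invertible change of variables, local at each order in $\Theta$. The new fields, marked by $\circ$, have ordinary gauge transformations.

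The covariant Poincar\'e lemma \cite{BBH} states that a closed, gauge invariant local two-form without a field independent term is a constant combination of abelian field strengths plus $dj$, with $j$ local and gauge invariant. At positive orders in $\Theta$ the first possibility is excluded by dimensional analysis. Hence
\begin{equation}
\Omega=d{\cal A}\,,\qquad {\cal A}=\tr A_2^\circ-A_1^\circ+j\,,
\end{equation}
and the linear term is $\frac12h^m{\cal A}_m$. Under gauge transformations $\delta{\cal A}_m=\partial_m\alpha$, where $\alpha=\tr\alpha_2-\alpha_1$. In the normalization of Ref.~\cite{WB}, the bilinear $\epsilon_{ab}\ell'^{\circ a}\ell''^{\circ b}$ is multiplied by $e^{-i\alpha/2}$.

We now treat $h^m$ as unconstrained, and impose $\partial\cdot h=0$ with a Lagrange multiplier $\sigma$ that shifts as $\delta\sigma=\alpha$. This is an equivalent form of the same action. In this form we can write the gauge invariant terms
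\begin{equation}
\tfrac12h^m({\cal A}_m-\partial_m\sigma)
-\Big(m_L\,e^{i\sigma/2}\sum_i\epsilon_{ab}\,\ell_i'^{\circ a}\ell_i''^{\circ b}+\hc\Big)\,.\label{lepton}
\end{equation}
The only change in the quadratic action is a Dirac mass $m_L$ for each pair $\ell'_i,\ell''_i$.

Thus, {\it before electroweak breaking, the massless fields at tree level are exactly the gauge bosons of $SU(3)\times SU(2)\times U(1)_Y$ and the three families of quarks and leptons.}

\section{Summary and discussion}

We have supplied the NC MSSM with the symmetry reduction that it lacked. The construction rests on the exact identities (\ref{id}) for open Wilson lines in superspace. They lead to the invariant action (\ref{action}), whose spectrum we computed without truncating in $\Theta$. The two extra tr-$U(1)$ multiplets acquire masses that are independent of the SUSY breaking scale, and the massless one has the SM hypercharges.

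The same identities show that, under the assumptions (a)--(c), the outcome sought in Ref.~\cite{AST} is impossible: the extra multiplets cannot be purely massive while SUSY is exact. In our model the required massless states are singlets, and they become massive together with the superpartners.

The model is an effective theory. It contains couplings of dimension five and higher, and we make no claim about renormalizability or about amplitudes above the scales that suppress those couplings. The lepton mass (\ref{lepton}) differs from the vector masses in two respects: it breaks SUSY, and it is constructed order by order in $\Theta$.

Once SUSY is broken, $\Pi_2$ no longer vanishes. Its suppression by the restoration of SUSY at high scales was estimated in Ref.~\cite{AST}, and we have not made that estimate rigorous. This question, the running of the hypercharge coupling and electroweak symmetry breaking remain open. They can now be studied in a model with the correct massless gauge fields.

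\begin{thebibliography}{99}
\bibitem{SW} N.~Seiberg and E.~Witten, JHEP {\bf 9909} (1999) 032 [hep-th/9908142].
\bibitem{nogo} M.~Chaichian, P.~Pre\v{s}najder, M.~M.~Sheikh-Jabbari and A.~Tureanu, Phys.\ Lett.\ B {\bf 526} (2002) 132 [hep-th/0107037].
\bibitem{CPST} M.~Chaichian, P.~Pre\v{s}najder, M.~M.~Sheikh-Jabbari and A.~Tureanu, Eur.\ Phys.\ J.\ C {\bf 29} (2003) 413 [hep-th/0107055].
\bibitem{HPR} J.~L.~Hewett, F.~J.~Petriello and T.~G.~Rizzo, Phys.\ Rev.\ D {\bf 66} (2002) 036001.
\bibitem{CKT} M.~Chaichian, A.~Kobakhidze and A.~Tureanu, Eur.\ Phys.\ J.\ C {\bf 47} (2006) 241 [hep-th/0408065].
\bibitem{AST} M.~Arai, S.~Saxell and A.~Tureanu, Eur.\ Phys.\ J.\ C {\bf 51} (2007) 217 [hep-th/0609198].
\bibitem{MST} A.~Matusis, L.~Susskind and N.~Toumbas, JHEP {\bf 0012} (2000) 002 [hep-th/0002075].
\bibitem{ASTU} M.~Arai, S.~Saxell, A.~Tureanu and N.~Uekusa, arXiv:0710.3513, sections 3 and 4.
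\bibitem{KL} V.~V.~Khoze and J.~Levell, hep-th/0406178.
\bibitem{JKR} J.~Jaeckel, V.~V.~Khoze and A.~Ringwald, hep-ph/0508075.
\bibitem{ALT} A.~Armoni, E.~Lopez and S.~Theisen, hep-th/0203165.
\bibitem{Liu} H.~Liu, hep-th/0011125.
\bibitem{OO} Y.~Okawa and H.~Ooguri, hep-th/0104036; S.~Mukhi and N.~V.~Suryanarayana, hep-th/0104045; H.~Liu and J.~Michelson, hep-th/0104139.
\bibitem{CS} E.~Cremmer and J.~Scherk, Nucl.\ Phys.\ B {\bf 72} (1974) 117.
\bibitem{Siegel} W.~Siegel, Phys.\ Lett.\ B {\bf 85} (1979) 333.
\bibitem{Mik} D.~Mikulovi\'c, hep-th/0310065.
\bibitem{MT} C.~P.~Mart\'\i n and C.~Tamarit, arXiv:0809.2684.
\bibitem{Calmet} X.~Calmet, B.~Jur\v{c}o, P.~Schupp, J.~Wess and M.~Wohlgenannt, Eur.\ Phys.\ J.\ C {\bf 23} (2002) 363 [hep-ph/0111115].
\bibitem{Martin} C.~P.~Mart\'\i n, arXiv:1302.3732.
\bibitem{WB} J.~Wess and J.~Bagger, {\it Supersymmetry and Supergravity}, Princeton University Press (1992).
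\bibitem{OWL} N.~Ishibashi, S.~Iso, H.~Kawai and Y.~Kitazawa, hep-th/9910004; D.~J.~Gross, A.~Hashimoto and N.~Itzhaki, hep-th/0008075.
\bibitem{PSZ} M.~Pernici, A.~Santambrogio and D.~Zanon, hep-th/0011140.
\bibitem{GP} M.~T.~Grisaru and H.~N.~Pendleton, Nucl.\ Phys.\ B {\bf 124} (1977) 81.
\bibitem{GM} J.~Gomis and T.~Mehen, hep-th/0005129.
\bibitem{GBM} J.~M.~Gracia-Bond\'\i a and C.~P.~Mart\'\i n, Phys.\ Lett.\ B {\bf 479} (2000) 321 [hep-th/0002171].
\bibitem{IK} C.~P.~Mart\'\i n, hep-th/0008126; K.~Intriligator and J.~Kumar, hep-th/0107199.
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, Phys.\ Rept.\ {\bf 338} (2000) 439 [hep-th/0002245]; N.~Dragon and F.~Brandt, arXiv:1205.3293.
\end{thebibliography}

\end{document}
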